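\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{theorem}{Theorem}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PSO}{PSO}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\J}{J}
\DeclareMathOperator{\E}{E}
\newcommand{\bAut}{\mathbf{Aut}}
\newcommand{\g}{\mathfrak g}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}

\title{Twisted forms of reductive groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We describe all reductive group schemes over an arbitrary commutative ring by algebraic objects of one kind, with no restriction on the root system, the isogeny class, or the characteristic. Adjoint group schemes correspond to Lie algebras of finite rank with an additional quadratic operation, the divided square. In general one also needs the sheaf of characters of the center. The algebras that occur are characterized by conditions on their geometric fibers together with integrability of inner derivations up to order $4$, and this order is the least possible. We also express the isotropic rank in terms of gradings.
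\end{abstract}

\section{Introduction}

Twisted forms of classical groups are traditionally constructed from algebras with involution, quadratic pairs, and quadratic forms, see \cite{KMRT} for fields and \cite{CF} for schemes. Egor Voronetsky \cite{Vor} replaced these structures by a single one, an augmented odd form algebra. Over any commutative ring $K$ he showed that such algebras give all twisted forms of the standard classical group schemes and of most of their powers. He also described the classical groups of isotropic rank at least $3$.

That description has exceptions. It misses the forms of $\PSO(8)^m$ and $\Spin(8)^m$ involving triality, and the groups with non-affine automorphism group scheme, such as $\GL(n)^m$ for $m \geq 2$. General isogeny classes, for example half-spin groups, are not treated, and exceptional root systems are outside its scope. Triality over schemes was later settled by Cameron Ruether \cite{Ruether} by means of trialitarian algebras, which are specific to the type $\mathsf D_4$.

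The obvious candidate for a uniform description is the Lie algebra. It works in characteristic $0$ \cite[Exp. XXIV, 7.3.1]{SGA3}. Adrian Vasiu \cite{Vasiu} proved that adjoint group schemes with perfect Killing form are equivalent to Lie algebras with perfect Killing form. This hypothesis excludes characteristic $2$ and further primes depending on the type. Philippe Gille and Arturo Pianzola \cite{GP} recognized the Lie algebras of adjoint groups by their fibers over integral Jacobson $\mathbb Q$-schemes. In small characteristics there are two difficulties. The Lie algebra may have more automorphisms than the group \cite{Hogeweij, KY, SteinbergAut}, and it may have deformations that come from no group \cite{Chebochko, KC}.

To overcome them, we equip a Lie algebra $\g$ with a quadratic map $Q \colon \g \to \End(\g) / \ad(\g)$ playing the role of $\frac 12 \ad_x^2$. We call $(\g, Q)$ separable if its inner derivations can be exponentiated up to order $4$ and its geometric fibers have no non-zero abelian ideals, no outer derivations, and no non-trivial infinitesimal deformations, in the sense made precise below. This definition does not mention root systems or reductive groups.

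Our main result (theorems \ref{aut}, \ref{adjoint}, and \ref{reductive}) is that for every commutative ring $K$ the groupoid of \emph{all} reductive group schemes over $K$ is equivalent to the groupoid of quadruples $(\g, Q, C, \chi)$. Here $(\g, Q)$ is a separable Lie algebra with divided squares, $C$ is a locally constant sheaf of finitely generated abelian groups, and $\chi$ is a homomorphism with torsion-free kernel from $C$ to a finite group sheaf attached to $(\g, Q)$. Adjoint groups correspond to $C = 0$, and they are the identity components of $\bAut(\g, Q)$. Isotropic rank at least $n$ corresponds to $\Z^n$-gradings for all $n \geq 1$ (theorem \ref{isotropic}).

The result is sharp in two respects. The map $Q$ is needed to get the correct automorphisms exactly when there are fibers of characteristic $2$ with factors of type $\mathsf B_\ell$, $\ell \geq 1$, or $\mathsf G_2$. The order $4$ cannot be lowered to $3$.

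Several ideas are borrowed. The use of a $2$-step nilpotent group as the additional structure follows \cite{Vor}. Recovering a group from the automorphisms of its Lie algebra is the method of \cite{GP, Vasiu}. Divisibility of the weights of cohomology classes is a standard tool in the study of deformations of modular Lie algebras, cf. \cite{KC}, and the link between integrability of derivations and deformations goes back to Gerstenhaber \cite{Gerstenhaber}. The passage from adjoint to reductive groups rests on the structure theory of \cite{SGA3}.

Section $2$ introduces Lie algebras with divided squares, and section $3$ computes the derivations of the split ones. Sections $4$ and $5$ deal with automorphisms and deformations, which settles the adjoint case. Arbitrary reductive groups and their isotropic rank are treated in sections $6$ and $7$.

\section{Divided squares}

All rings of scalars are commutative and unital, $K[\eps]$ is the ring of dual numbers, and $M_R = M \otimes_K R$. Lie algebras are finite projective as modules and satisfy $[x, x] = 0$. A geometric fiber is a scalar extension to an algebraically closed field. A group scheme is called adjoint if it is semisimple with trivial scheme center. We use the following known facts.
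\begin{itemize}
\item Reductive group schemes split \'etale locally, and the split ones are classified by root data \cite[Exp. XXII, XXIII, XXV]{SGA3}.
\item If $G$ is adjoint, then $\Ad \colon G \to \GL(\Lie(G))$ is a closed embedding \cite[proposition 3.3.8, theorem 5.3.5]{Conrad}. The group scheme $\bAut(G)$ is smooth and affine, and $G$ is its open and closed subgroup. In the split case $\bAut(G)$ is the semidirect product of $G$ and the constant group of automorphisms of the Dynkin diagram \cite[Exp. XXIV, theorem 1.3]{SGA3}.
\item A morphism of finitely presented $K$-schemes with flat source is an isomorphism if it is so on all geometric fibers \cite[IV, 17.9.5]{EGA}. We refer to this as the fibral criterion.
\end{itemize}

Let $\g$ be a Lie algebra over $K$ such that $\ad \colon \g \to \End(\g)$ is a split monomorphism of modules, i.e. the geometric fibers of $\g$ have trivial centers. The module $\E(\g) = \End(\g) / \ad(\g)$ is finite projective, and we regard its elements as cosets. We say that $(\g, Q)$ is a \emph{Lie algebra with divided squares} if $Q \colon \g \to \E(\g)$ is a map such that for all $x, y \in \g$ and $r \in K$
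\begin{itemize}
\item $Q(rx) = r^2 Q(x)$;
\item $Q(x + y) = Q(x) + \ad_x \ad_y + Q(y)$.
\end{itemize}
Thus $Q$ is a quadratic map, and it extends uniquely to every $\g_R$. The axioms imply $2 Q(x) = \ad_x^2$, so for $2 \in K^*$ the map $Q$ exists and is unique. In general it is encoded by the $2$-step nilpotent group $\{(x, q) \mid q \in Q(x)\}$ with the operation $(x, q) \dotplus (y, q') = (x + y, q + \ad_x \ad_y + q')$, an analogue of the odd form parameters of \cite{Vor}.

An automorphism of $(\g, Q)$ is an automorphism $a$ of the Lie algebra such that $a\, Q(x)\, a^{-1} = Q(ax)$. Automorphisms form a finitely presented closed subgroup $\bAut(\g, Q) \leq \GL(\g)$. The elements of its Lie algebra are called derivations of $(\g, Q)$. They are the derivations $D$ of $\g$ satisfying
\begin{equation}\label{derivation}
[D, Q(x)] = \ad_x \ad_{Dx} \quad \text{in } \E(\g).
\end{equation}

For an affine group scheme $H$ over $K$ let $\J_n(H)$ be the kernel of $H(K[t] / (t^{n + 1})) \to H(K)$, so $\J_1(H) = \Lie(H)$. For $n \geq 2$ an element $j \in \J_n(\bAut(\g, Q))$ is called an \emph{$n$-jet of} $x \in \g$ if
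$$j \equiv 1 + t \ad_x + t^2 q \pmod{t^3} \quad \text{for some } q \in Q(x).$$
We say that $(\g, Q)$ is \emph{$n$-integrable} if every $x \in \g$ has an $n$-jet. The product of jets of $x$ and $y$ is a jet of $x + y$, and the substitution $t \mapsto rt$ turns a jet of $x$ into a jet of $rx$. Hence it suffices to check integrability on generators of the module $\g$, and integrability is preserved by scalar extensions. If $6 \in K^*$, then $4$-integrability is automatic, since one may take $\exp(t \ad_x)$ modulo $t^5$.

\begin{lemma}\label{jets}
Let $H$ be a closed subgroup of $\GL(M)$ for a finite projective module $M$. If a subgroup $\Gamma \leq \J_n(H)$ is stable under the substitutions $t \mapsto t^i$, $i \geq 1$, and maps onto $\J_1(H)$, then $\Gamma = \J_n(H)$.
\end{lemma}
\begin{proof}
Let $j = 1 + t^i D + \ldots \in \J_n(H)$ with $1 \leq i \leq n$. The homomorphism $K[\eps] \to K[t] / (t^{i + 1})$, $\eps \mapsto t^i$, is injective, so $1 + \eps D \in \J_1(H)$. By assumption $\Gamma$ contains some $j' = 1 + t^i D + \ldots$, and ${j'}^{-1} j \equiv 1$ modulo $t^{i + 1}$. Now use descending induction on $i$.
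\end{proof}

Let $H$ be a smooth affine group scheme such that the geometric fibers of $\g = \Lie(H)$ have trivial centers, for example an adjoint one. By smoothness every $x \in \g$ lifts to some $g \in \J_2(H)$. Write $\Ad(g) = 1 + t \ad_x + t^2 q$. As the lift varies, $q$ runs over a coset of $\ad(\g)$, which we denote by $Q_H(x)$. Multiplying lifts and substituting $t \mapsto rt$, we see that $(\g, Q_H)$ is a Lie algebra with divided squares. This construction commutes with isomorphisms and scalar extensions. In particular, $H$ acts on $(\g, Q_H)$ by automorphisms, so by smoothness $(\g, Q_H)$ is $n$-integrable for all $n$.

\begin{lemma}\label{recognition}
Let $(\g, Q)$ be $2$-integrable and $H$ be an open and closed subgroup of $\bAut(\g, Q)$. Suppose that $H$ is smooth and $\Lie(H) = \ad(\g)$. Then $\ad \colon (\g, Q) \to (\Lie(H), Q_H)$ is an isomorphism, and it identifies the inclusion $H \leq \GL(\g)$ with the adjoint representation.
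\end{lemma}
\begin{proof}
The last claim is the identity $a \ad_x a^{-1} = \ad_{ax}$. A $2$-jet of $x$ lies in $\J_2(H)$ because $H$ is open, so its coefficient at $t^2$ represents both $Q(x)$ and $Q_H(\ad_x)$.
\end{proof}

\section{Split algebras}

Let $\Phi$ be a reduced root system, possibly reducible or empty, and $G_\Phi$ be the corresponding split adjoint group scheme with the standard maximal torus $T$. The algebra $(\Lie(G_\Phi), Q_{G_\Phi})$ over any ring $K$ is called \emph{split of type} $\Phi$. The character group of $T$ is $\Z\Phi$, and
$$\Lie(G_\Phi) = \mathfrak t \oplus \bigoplus_{\alpha \in \Phi} K e_\alpha, \qquad \mathfrak t = \Hom(\Z\Phi, K).$$
Let $e_\alpha^{(2)}$ be the operator $\frac 12 \ad_{e_\alpha}^2$, which is defined over $\Z$. It has weight $2\alpha$ and lies in $Q(e_\alpha)$, as one sees by lifting $e_\alpha$ inside its root subgroup. The Chevalley relations \cite[\S 1]{SteinbergLect} give
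$$[h, e_\alpha] = h(\alpha) e_\alpha \text{ for } h \in \mathfrak t, \qquad [e_\alpha, e_{-\alpha}] = \alpha^\vee, \qquad e_\alpha^{(2)} e_{-\alpha} = -e_\alpha.$$
If $\beta_0, \ldots, \beta_d$ is a maximal string of roots $\beta_i = \beta_0 + i\alpha$ not proportional to $\alpha$, then $d \leq 3$ and
$$[e_\alpha, e_{\beta_i}] = \pm (i + 1) e_{\beta_{i + 1}} \text{ for } i < d, \qquad e_\alpha^{(2)} e_{\beta_0} = \pm e_{\beta_2} \text{ for } d \geq 2.$$

We normalize the invariant inner product so that the shortest roots of each component have length $1$. Then all roots have length at most $\sqrt 3$, and $|\lambda|^2 \in \Z$ for $\lambda \in \Z\Phi$. Hence non-zero elements of $m \Z\Phi$ have length at least $m$.

In the rest of this section $k$ is an algebraically closed field of characteristic $p$, $G = G_\Phi$ is considered over $k$, and $(\g, Q)$ is its split algebra. For a finite dimensional $G$-module $V$ let $V^{[n]}$ be the space of $v \in V$ such that $v \otimes 1 \in V \otimes k[t] / (t^{n + 1})$ is fixed by $\J_n(G)$.

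\begin{lemma}\label{weights}
The space $V^{[n]}$ is a $G$-submodule. Its weights lie in $m \Z\Phi$, where $m$ is the least power of $p$ exceeding $n$ if $p > 0$, and $m = 0$ if $p = 0$.
\end{lemma}
\begin{proof}
The group $G(k)$ normalizes $\J_n(G)$, which gives the first claim. For a cocharacter $\eta \in \Hom(\Z\Phi, \Z)$ the element $\eta(1 + t) \in \J_n(G)$ acts on vectors of weight $\lambda$ by $(1 + t)^{\eta(\lambda)}$. This scalar equals $1$ in $k[t] / (t^{n + 1})$ if and only if $\eta(\lambda) \in m\Z$.
\end{proof}

\begin{lemma}\label{congruent}
Suppose that distinct $\beta, \beta' \in \Phi \cup \{0\}$ are congruent modulo $m \Z\Phi$ for some $m \geq 3$. Then $m = 3$, both $\beta$ and $\beta'$ are long roots of a component of type $\mathsf G_2$, and $\beta' = \beta + 3\alpha$ for a short root $\alpha$.
\end{lemma}
\begin{proof}
We have $|\beta' - \beta| \geq 3$. Unless both elements are long roots of the same component of type $\mathsf G_2$, their distance is at most $\max(2\sqrt 2, 1 + \sqrt 3, \sqrt 6) < 3$. A non-zero difference of long roots of $\mathsf G_2$ is a long root, a doubled long root, or a tripled short root, with squared length $3$, $12$, or $9$. The squared length must be divisible by $m^2$.
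\end{proof}

\begin{prop}\label{inner}
Every derivation of $(\g, Q)$ is inner.
\end{prop}
\begin{proof}
Identify $G$ with its image in $\GL(\g)$. For every $k$-algebra $R$ the group $\J_2(G_R)$ consists of all $1 + t \ad_x + t^2 q$ with $x \in \g_R$ and $q \in Q(x)$, so it is normalized by all automorphisms of $(\g_R, Q)$. Apply this to $R = k[\eps]$ and the automorphism $a = 1 + \eps D$, where $D$ is a derivation. For $j \in \J_2(G)$ we find that
$$a j a^{-1} j^{-1} = 1 + \eps (D - j D j^{-1})$$
is a point of $G$, i.e. $D - j D j^{-1} \in \ad(\g) \otimes k[t] / (t^3)$. Thus $\J_2(G)$ acts trivially on the module of derivations modulo $\ad(\g)$. By lemma \ref{weights} it suffices to consider derivations $D$ of a weight $\lambda \in m \Z\Phi$, where $m = 0$ or $m \geq 3$.

Let $\lambda \neq 0$ and $D \neq 0$. By lemma \ref{congruent}, $\lambda = 3\alpha$ for a short root $\alpha$ of a component of type $\mathsf G_2$, and $D$ vanishes on all weight spaces except possibly on $k e_\beta$ for the long roots $\beta$ with $\beta + 3\alpha \in \Phi$. In particular, $D e_{-\alpha} = 0$. For such $\beta$ the relation $[e_{-\alpha}, e_\beta] = 0$ implies $[e_{-\alpha}, D e_\beta] = 0$. But $[e_{-\alpha}, e_{\beta + 3\alpha}] = \pm e_{\beta + 2\alpha}$, so $D e_\beta = 0$, a contradiction.

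Let $\lambda = 0$, so $D \mathfrak t \leq \mathfrak t$ and $D e_\alpha = c_\alpha e_\alpha$. Applying $D$ to $[h, e_\alpha] = h(\alpha) e_\alpha$, we get $D \mathfrak t = 0$. After subtracting an element of $\ad(\mathfrak t)$ we may assume that $c_\alpha = 0$ for all simple roots. Fix a simple root $\alpha$. By (\ref{derivation}) the operator $[D, e_\alpha^{(2)}]$ lies in $\ad(\g)$. It has weight $2\alpha$, hence it is zero. Evaluating it at $e_{-\alpha}$ gives $c_{-\alpha} = 0$. So $D$ commutes with $\ad_{e_\alpha}$, $\ad_{e_{-\alpha}}$, and $e_\alpha^{(2)}$. For a maximal $\alpha$-string $\beta_0, \ldots, \beta_d$ with $d \geq 1$ these three operators yield $c_{\beta_0} = c_{\beta_1}$, $c_{\beta_d} = c_{\beta_{d - 1}}$, and, if $d = 3$, $c_{\beta_0} = c_{\beta_2}$. Therefore $c$ is constant on $\alpha$-strings and invariant under the reflection in $\alpha$. It follows that $c$ is invariant under the Weyl group, so $c = 0$.
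\end{proof}

If $p \neq 2$, then the proposition applies to all derivations of the Lie algebra $\g$. Derivation algebras in small characteristics were studied in \cite{Hogeweij}. We include a direct proof of what we need for $p = 2$, using the conventions $\mathsf B_1 = \mathsf A_1$ and $\mathsf B_2 = \mathsf C_2$.

\begin{prop}\label{bare}
Let $p = 2$. The Lie algebra $\g$ has an outer derivation if and only if $\Phi$ has a component of type $\mathsf B_\ell$, $\ell \geq 1$, or $\mathsf G_2$.
\end{prop}
\begin{proof}
A derivation of a product of Lie algebras with trivial centers preserves the factors, so we may assume that $\Phi$ is irreducible.

In type $\mathsf B_\ell$ the short root vectors span an abelian ideal. For short $\alpha$ the operator $q = e_\alpha^{(2)}$ satisfies
$$q[y, z] = [qy, z] + [[e_\alpha, y], [e_\alpha, z]] + [y, qz],$$
and the middle term vanishes. So $q$ is a non-zero derivation of weight $2\alpha$, and it is outer. In type $\mathsf G_2$ the structure constants for two short roots with a short sum are $\pm 2$. Hence the operator that is the identity on the short root vectors and zero on the other weight spaces is a derivation. It is outer, since its eigenvalues are not additive in the roots.

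Now let $\Phi$ be of any other type. The group $\J_1(G)$ acts trivially on derivations modulo $\ad(\g)$, because $[D, \ad_x] = \ad_{Dx}$. By lemma \ref{weights} it suffices to consider derivations $D$ of a weight $\lambda \in 2\Z\Phi$. Suppose that $\lambda = \beta' - \beta \neq 0$ with $\beta, \beta' \in \Phi \cup \{0\}$. Since $|\lambda|^2$ is divisible by $4$, either $\beta' = -\beta$, or $\Phi$ has two root lengths and $\beta$, $\beta'$ are orthogonal long roots. We claim that there is a root $\gamma$ such that
$$\langle \gamma, {\beta'}^\vee \rangle = -1 \qquad \text{and} \qquad \gamma - \beta',\ \gamma + \beta,\ \gamma + \lambda \notin \Phi \cup \{0\}.$$
In the simply laced case take any root at the angle $2\pi/3$ to $\beta'$. In types $\mathsf C_\ell$, $\ell \geq 3$, and $\mathsf F_4$ the pair $(\beta', \beta)$ is conjugate under the Weyl group to one of
$$(2\epsilon_1, -2\epsilon_1), \qquad (\epsilon_1 - \epsilon_2, \epsilon_2 - \epsilon_1), \qquad (2\epsilon_1, 2\epsilon_2)$$
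in the standard subsystem $\mathsf C_3$. Then $\gamma = \epsilon_3 - \epsilon_1$ works, as the three vectors above have squared length at least $3$. We have $D e_\gamma = 0$ and $[e_\beta, e_\gamma] = 0$, hence $[D e_\beta, e_\gamma] = 0$. Since $[e_{\beta'}, e_\gamma] = \pm e_{\beta' + \gamma}$, it follows that $D e_\beta = 0$. Thus $D = 0$.

For $\lambda = 0$ we repeat the proof of proposition \ref{inner}. There $Q$ was used only for strings with $d = 3$, which do not occur now, and for the equality $c_{-\alpha} = 0$. The latter follows from $D[e_\alpha, e_{-\alpha}] = 0$. Indeed, $\alpha^\vee \neq 0$ in $\mathfrak t$, because $\langle \gamma, \alpha^\vee \rangle = -1$ for some root $\gamma$ by the claim above.
\end{proof}

\section{Automorphisms}

\begin{theorem}\label{aut}
Let $G$ be an adjoint group scheme over a commutative ring $K$ and $\g = \Lie(G)$. Then the differential $\bAut(G) \to \bAut(\g, Q_G)$ is an isomorphism. The differential $\bAut(G) \to \bAut(\g)$ is an isomorphism if and only if no geometric fiber of $G$ of characteristic $2$ has a simple factor of type $\mathsf B_\ell$, $\ell \geq 1$, or $\mathsf G_2$.
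\end{theorem}
\begin{proof}
Let $A = \bAut(\g, Q_G)$. By the fibral criterion we may assume that $K$ is an algebraically closed field. The group $G$ is closed in $A$, and $\Lie(A) = \Lie(G)$ by proposition \ref{inner}. Hence $A$ is smooth with the identity component $G$, and conjugation gives a homomorphism $A \to \bAut(G)$. It is inverse to the differential, because $a \ad_x a^{-1} = \ad_{ax}$ for $a \in A$ and $d\varphi \Ad(g)\, d\varphi^{-1} = \Ad(\varphi(g))$ for $\varphi \in \bAut(G)$.

The same argument applies to $\bAut(\g)$ if all derivations of the geometric fibers of $\g$ are inner. Conversely, this condition is necessary, since $\Lie(\bAut(G)) = \g$. So the second claim follows from propositions \ref{inner} and \ref{bare}.
\end{proof}

In particular, $G$ is the fiberwise identity component of $\bAut(\g, Q_G)$. Every isomorphism $(\Lie(G), Q_G) \to (\Lie(G'), Q_{G'})$ for adjoint $G$ and $G'$ therefore induces an isomorphism $G \to G'$ by conjugation, and it is the differential of this isomorphism and of no other. In other words, the functor $G \mapsto (\Lie(G), Q_G)$ is fully faithful on the groupoid of adjoint group schemes.

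For the adjoint classical groups covered by \cite[theorem 1]{Vor} we see that the odd form algebra and $(\g, Q_G)$ have the same automorphism group scheme, so the two descriptions of twisted forms agree. The forms of $\PSO(8)^m$, with or without triality, correspond over every ring just to the twisted forms of its Lie algebra. The same holds in types $\mathsf E_6$, $\mathsf E_7$, $\mathsf E_8$, and $\mathsf F_4$.

\section{Deformations}

It remains to find out which algebras come from groups. Fix a free $\Z$-module $L$ of finite rank and an algebraically closed field $k$ of characteristic $p$. If $p \neq 2$, let $S$ be the scheme of alternating brackets $\mu$ on $L$ such that $\ad^\mu$ is a split monomorphism, with the Jacobi identity not imposed. It is open in the affine space $\Hom(\Lambda^2 L, L)$. If $p = 2$, let $S$ be the scheme of pairs $(\mu, Q)$, where $\mu$ is as before and $Q$ is any quadratic map from $L$ to $\End(L) / \ad^\mu(L)$. It is a vector bundle over the previous scheme. In both cases $S$ is smooth over $\Z$ and carries an action of $\GL(L)$. Over local rings with residue field $k$ the structures of a Lie algebra with divided squares on $L$ are the points of a closed subscheme of $S$, and their stabilizers are their automorphism group schemes.

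Let $\bar s \in S(k)$ be such a structure, $\Theta$ be the tangent space of $S_k$ at $\bar s$, and $\partial \colon \End(L_k) \to \Theta$ be the differential of the orbit map. Suppose that $R$ is a ring, $\delta \in R$ satisfies $\delta^2 = 0$, the ring $\bar R = R / \Ann(\delta)$ is a $k$-algebra, and $s_0 \in S(R)$ reduces to $\bar s$ over $\bar R$. By smoothness the points of $S(R)$ congruent to $s_0$ modulo $\delta$ are uniquely written as $s_0 + \delta c$ with $c \in \Theta \otimes_k \bar R$. If $g \in \GL(L_R)$ fixes $s_0$ and $X \in \End(L_{\bar R})$, then
\begin{equation}\label{action}
(1 + \delta X)\, g\, (s_0 + \delta c) = s_0 + \delta (\bar g c + \partial X),
\end{equation}
where $\bar g$ is the reduction of $g$ to $\bar R$.

\begin{lemma}\label{artin}
Let $K$ be a local Artinian ring with algebraically closed residue field $k$. If $(\g, Q)$ over $K$ is $4$-integrable and $(\g_k, Q)$ is split of type $\Phi$, then $(\g, Q)$ is split of type $\Phi$.
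\end{lemma}
\begin{proof}
We use induction on the length of $K$, the case $K = k$ being trivial. Choose $\delta \neq 0$ in the maximal ideal and annihilated by it. By induction $(\g, Q)$ is split modulo $\delta$. So it is given by a point $s = s_0 + \delta c \in S(K)$, where $s_0$ is the split structure and $c \in \Theta$. Let $G = G_\Phi$ and $A = \bAut(\g, Q)$. Consider the $G_k$-module $V = \Theta / \partial \End(L_k)$ and the class $v \in V$ of $c$.

We first show that $v \in V^{[4]}$. Let $j$ be a $4$-jet of $x \in \g$. By theorem \ref{aut} its reduction modulo $\delta$ is a point of $G$. This point lifts to $g \in G(K[t] / (t^5))$ by smoothness, so $j = (1 + \delta X) g$ for some $X$. Since $j$ fixes $s$, formula (\ref{action}) shows that $\bar g \in \J_4(G_k)$ fixes $v$. The linear term of $\bar g$ is the image of $x$ in $\g_k$, which is arbitrary. By lemma \ref{jets} the stabilizer of $v$ in $\J_4(G_k)$ is the whole group.

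Next we show that $0$ is the only possible weight of $V^{[4]}$. If $p \neq 2$, then $\Theta = \Lambda^2(\g_k^*) \otimes \g_k$. The sum of two distinct roots has length at most $3$, so the weights of $\Theta$ have length at most $3 + \sqrt 3 < 5$. If $p = 2$, then $\Theta$ is an extension of $\Lambda^2(\g_k^*) \otimes \g_k$ by $\Sym^2(\g_k^*) \otimes \E(\g_k)$, and its weights have length at most $4 \sqrt 3 < 8$. On the other hand, by lemma \ref{weights} a non-zero weight of $V^{[4]}$ has length at least $5$ in the first case and at least $8$ in the second. So $T$ acts trivially on $V^{[4]}$. The conjugates of $T$ generate $G_k$, hence $G_k$ fixes $v$.

Now let $R$ be the coordinate ring of $G_K$. It is flat over $K$, so $\bar R = R \otimes_K k$. Let $g \in G(R)$ be the tautological point. As $\bar g$ fixes $v$, by (\ref{action}) there is $X$ such that $(1 + \delta X) g \in A(R)$. This is a morphism of $K$-schemes $G_K \to A$, and modulo $\delta$ it is the embedding of the identity component. Let $H$ be the open and closed subgroup of $A$ supported on this component. By the fibral criterion $G_K \to H$ is an isomorphism of schemes. So $H$ is a smooth affine group scheme with the fiber $G_k$, i.e. an adjoint group scheme of type $\Phi$. It splits because $K$ is strictly henselian.

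The module $\Lie(H)$ is a direct summand of $\End(\g)$. By integrability it contains the direct summand $\ad(\g)$, which has the same rank. Hence they coincide, and $(\g, Q) \cong (\Lie(H), Q_H)$ by lemma \ref{recognition}.
\end{proof}

Let $(\g, Q)$ be a Lie algebra with divided squares over a field $k$. An \emph{ideal} is a subspace stable under all elements of all cosets $Q(x)$, including $Q(0) = \ad(\g)$. An ideal $\mathfrak a$ is \emph{abelian} if $[\mathfrak a, \mathfrak a] = 0$ and for each $x \in \mathfrak a$ some $q \in Q(x)$ vanishes on $\mathfrak a$. In characteristic different from $2$ these are the usual notions. An \emph{infinitesimal deformation} is a structure of a Lie algebra with divided squares on $\g_{k[\eps]}$ that reduces to $(\g, Q)$ modulo $\eps$. It is trivial if some linear map $1 + \eps X$ takes it to the constant one.

We say that $(\g, Q)$ over a ring $K$ is \emph{separable} if it is $4$-integrable and for each of its geometric fibers
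\begin{itemize}
\item there are no non-zero abelian ideals;
\item all derivations are inner;
\item all $4$-integrable infinitesimal deformations are trivial.
\end{itemize}

\begin{prop}\label{field}
A Lie algebra with divided squares over an algebraically closed field $k$ is separable if and only if it is split.
\end{prop}
\begin{proof}
Let $(\g, Q)$ be split. It is $4$-integrable, and its derivations are inner by proposition \ref{inner}. A $4$-integrable infinitesimal deformation is isomorphic to the constant one by lemma \ref{artin}. Composing with a constant automorphism, we make this isomorphism congruent to $1$ modulo $\eps$.

Let $\mathfrak a \neq 0$ be an ideal. It is stable under the coefficients of the operators $\Ad(\eta(1 + t))$ modulo $t^3$ for all cocharacters $\eta$. These diagonal operators separate the classes of weights modulo $m \Z\Phi$, where $m$ is as in lemma \ref{weights} for $n = 2$. By lemma \ref{congruent}, $\mathfrak a$ contains a root vector, or a non-zero $x \in \mathfrak t$, or a non-zero combination $x$ of long root vectors of a component of type $\mathsf G_2$. In the second case $[x, e_\alpha]$ is a non-zero root vector for some $\alpha$. In the third case $[x, e_\alpha]$ has a non-zero component at a short root for a suitable short $\alpha$, and this component lies in $\mathfrak a$, again by lemma \ref{congruent}. So in all cases $e_\alpha \in \mathfrak a$ for some root $\alpha$. Then also $e_{-\alpha} = -e_{-\alpha}^{(2)} e_\alpha \in \mathfrak a$. For every $q \in Q(e_\alpha)$ the vector $q e_{-\alpha}$ has the component $-e_\alpha$ of weight $\alpha$, since $2\alpha$ is not a weight of $\g$. Hence $\mathfrak a$ is not abelian.

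Conversely, let $(\g, Q)$ be separable, $s \in S(k)$ be the corresponding point, and $A = \bAut(\g, Q)$. For every $k$-algebra $R$ we have $\J_1(A_R) = \ad(\g_R)$, and $(\g_R, Q)$ is $4$-integrable. This has two consequences.
\begin{itemize}
\item Every $j \in \J_4(A_R)$ is a $4$-jet of some element. Indeed, its linear term is some $\ad_x$, and $j$ differs from a $4$-jet of $x$ by a factor $1 + t^2 D + \ldots$, where $D$ is a derivation and hence inner.
\item For a surjection $R \to R'$ the map $\J_4(A_R) \to \J_4(A_{R'})$ is surjective, by lemma \ref{jets} applied to its image.
\end{itemize}

We claim that every $a \in A(k[u] / (u^{n + 1}))$, $n \geq 1$, lifts to $R = k[u] / (u^{n + 2})$. Put $\delta = u^{n + 1}$ and lift $a$ to $\tilde a \in \GL(\g_R)$. Then $\tilde a s = s + \delta c$ for some $c \in \Theta$. This point is obtained from $s + \eps c$ by the injective homomorphism $k[\eps] \to R$, $\eps \mapsto \delta$. So $s + \eps c$ satisfies the axioms and is an infinitesimal deformation.

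Let us check that it is $4$-integrable. Take $x \in \g$ and a $4$-jet $j$ of $x$ over $k$. The structure $\tilde a s$ is isomorphic to $s$ over $R$ and equal to $s$ modulo $\delta$. By the two facts above, $j$ lifts from $R / (\delta)$ to a $4$-jet $j'$ of some $x' \in \g_R$ with respect to $\tilde a s$. Since $j' \equiv j$ and $x' \equiv x$ modulo $\delta$, both $j'$ and $x'$ are defined over the subring $k[\delta] \cong k[\eps]$. So $j'$ is a $4$-jet of $x'$ with respect to $s + \eps c$. The elements $x'$ generate $\g_{k[\eps]}$, as required. By separability the deformation is trivial, i.e. $c + \partial X = 0$ for some $X$. By (\ref{action}) the element $(1 + \delta X) \tilde a$ lies in $A(R)$, and the claim follows.

Thus every tangent vector of $A$ at the identity extends to a $k[[u]]$-point. Such a point factors through the smooth subgroup $A_{\mathrm{red}}$, so $\Lie(A) = \Lie(A_{\mathrm{red}})$ and $A$ is smooth. By lemma \ref{recognition}, $(\g, Q) \cong (\Lie(H), Q_H)$ for the identity component $H$ of $A$, and the adjoint representation of $H$ is faithful. If $H$ is not semisimple, then it has a non-trivial smooth connected commutative normal subgroup $N$. The subspace $\mathfrak a = \Lie(N)$ is stable under $H$, so it is an ideal. A lift of $x \in \mathfrak a$ to $\J_2(N)$ acts trivially on $\mathfrak a$, so this ideal is abelian, a contradiction. Hence $H$ is semisimple, and it is adjoint because $\Ad$ is faithful.
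\end{proof}

\begin{theorem}\label{adjoint}
For a Lie algebra with divided squares $(\g, Q)$ over a commutative ring $K$ the following conditions are equivalent:
\begin{enumerate}
\item it is isomorphic to $(\Lie(G), Q_G)$ for an adjoint group scheme $G$;
\item it splits locally in the \'etale topology;
\item it is $4$-integrable and its geometric fibers are split;
\item it is separable.
\end{enumerate}
The functor $G \mapsto (\Lie(G), Q_G)$ is an equivalence from the groupoid of adjoint group schemes over $K$ to the groupoid of separable Lie algebras with divided squares. A quasi-inverse is given by the fiberwise identity component of $\bAut(\g, Q)$.
\end{theorem}
\begin{proof}
The first condition implies the third, and the last two are equivalent by proposition \ref{field}. Suppose that the second condition holds. By theorem \ref{aut} and descent the fiberwise identity component $G$ of $\bAut(\g, Q)$ is an adjoint group scheme. The map $\ad \colon (\g, Q) \to (\Lie(G), Q_G)$ is an isomorphism, since this may be checked locally.

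We now deduce the second condition from the third. Let $\mathfrak p$ be a prime ideal of $K$ and $\Phi$ be the type of the geometric fiber at $\mathfrak p$. Let $I$ be the finitely presented affine scheme of isomorphisms from the split algebra of type $\Phi$ to $(\g, Q)$. It suffices to show that $I$ is smooth and surjective over a neighborhood of $\mathfrak p$, as then it has sections \'etale locally. We use only $4$-integrability and the fact that the fiber of $I$ at $\mathfrak p$ is non-empty. The algebra and the $4$-jets of finitely many generators are defined over a finitely generated subring, so we may assume that $K$ is Noetherian.

By \cite[$0_{\mathrm{III}}$, 10.3.1]{EGA} there is a complete Noetherian local ring $(K', \mathfrak m)$ with algebraically closed residue field that is faithfully flat over $K_{\mathfrak p}$. By lemma \ref{artin} and theorem \ref{aut}, over each $K' / \mathfrak m^i$ the scheme $I$ is isomorphic to the smooth scheme $\bAut(G_\Phi)$. So a point of $I$ over $K' / \mathfrak m$ lifts successively to a point over $K'$. Then $I_{K'} \cong \bAut(G_\Phi)_{K'}$ is smooth and surjective over $K'$. By descent the same holds over $K_{\mathfrak p}$, and by finite presentation over a neighborhood of $\mathfrak p$.

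The last assertions follow, because the functor is fully faithful by theorem \ref{aut}.
\end{proof}

If $6 \in K^*$, then divided squares and integrability are automatic. So over such a ring a Lie algebra comes from an adjoint group scheme, which is then unique, if and only if its geometric fibers come from adjoint groups. In general the order of integrability in theorem \ref{adjoint} is optimal.

\begin{prop}\label{sharp}
Over $K = \mathbb F_2[\eps]$ there is a $3$-integrable Lie algebra with divided squares whose fiber is split of type $\mathsf A_1$, but which does not come from an adjoint group scheme.
\end{prop}
\begin{proof}
Let $W = Ke \oplus Kf$ and $\g = W \oplus Kh$ with $[h, e] = e$, $[h, f] = f$, $[e, f] = 0$. This is the split Lie algebra of type $\mathsf A_1$. The submodule $\ad(\g)$ consists of the operators $\g \to W$ that are scalar on $W$. So $\End(W) / K$ embeds in $\E(\g)$, and all products $\ad_x \ad_y$ vanish in $\E(\g)$. Let $E_{ij}$ be the matrix units in the basis $e, f$. For $\nu \in K$ the additive map
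$$Q_\nu(ae + bf + ch) = a^2 E_{12} + \nu b^2 E_{21} + c^2 E_{22}$$
satisfies the axioms. The split structure is $Q_1$, by the formula for $e_\alpha^{(2)}$ and the expansion $(1 + t)^{-1} = 1 + t + t^2 + \ldots$ in characteristic $2$.

Over $K[t] / (t^4)$ consider the automorphisms of the Lie algebra sending $(e, f, h)$ to
$$\bigl((1 + t) e,\ (1 + t)^{-1} f,\ h\bigr), \qquad (e,\ f + t^2 e,\ h + te), \qquad (e + \nu t^2 f,\ f,\ h + tf).$$
The first one multiplies $E_{12}$ and $E_{21}$ by $(1 + t)^2$ and $(1 + t)^{-2}$ and fixes $E_{22}$. The other two fix $E_{12}$ and $E_{21}$ modulo scalars. They send $E_{22}$ to $E_{22} + t^2 E_{12}$ and $E_{22} + \nu t^2 E_{21}$ respectively. Since $t^4 = 0$, all three preserve $Q_\nu$. They are $3$-jets of $h$, $e$, and $f$, so $(\g, Q_\nu)$ is $3$-integrable.

Take $\nu = 1 + \eps$. In the split algebra, after any scalar extension, each $q \in Q_1(w)$ for $w \in W = [\g, \g]$ maps $w$ to a multiple of $w$. Indeed, $(a^2 E_{12} + b^2 E_{21})(ae + bf) = ab(ae + bf)$. On the other hand, $E_{12} + \nu E_{21}$ maps $e + f$ to $e + \nu f$, which is not a multiple of $e + f$ over any faithfully flat extension of $K$. Hence $(\g, Q_\nu)$ is not locally split.
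\end{proof}

We do not know whether, in the definition of separability, the conditions on ideals and deformations may be replaced by the requirement that $Q(x) \neq 0$ for all $x \neq 0$ in the geometric fibers. A positive answer would give an analogue in characteristics $2$ and $3$ of Premet's theorem on Lie algebras without strong degeneration \cite{Premet}.

\section{Arbitrary reductive groups}

Let $P$ be the weight lattice of $\Phi$. By theorem \ref{aut} the automorphism group scheme of the split algebra of type $\Phi$ acts on $P / \Z\Phi$ through diagram automorphisms. Hence by descent each separable $(\g, Q)$ determines a locally constant \'etale sheaf $\Omega(\g, Q)$ of finite abelian groups. If $H$ is the corresponding adjoint group scheme and $\widetilde H$ is its simply connected cover, then $\Omega(\g, Q)$ is the character sheaf of the center $\widetilde Z$ of $\widetilde H$.

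A \emph{central datum} for $(\g, Q)$ is a pair $(C, \chi)$, where $C$ is a locally constant \'etale sheaf of finitely generated abelian groups and $\chi \colon C \to \Omega(\g, Q)$ is a homomorphism with torsion-free kernel.

Let $G$ be a reductive group scheme with center $Z$ and adjoint quotient $H$. Then $\widetilde H$ is also the simply connected cover of the derived subgroup of $G$. So $\widetilde H \to H$ lifts to $\widetilde H \to G$, and the lift is unique because $\widetilde H$ has no non-trivial homomorphisms to $Z$. Let $C$ be the character sheaf of $Z$ and $\chi$ be dual to the restriction $\widetilde Z \to Z$ of this lift. If $G$ is split with the character lattice $X$, then $C = X / \Z\Phi$, and $\chi$ is induced by the map $X \to P$ given by pairing with coroots. The latter map is the identity on $\Z\Phi$, so $\Ker(\chi) \cong \Ker(X \to P)$ is torsion-free. Thus $(C, \chi)$ is a central datum.

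\begin{theorem}\label{reductive}
Let $K$ be a commutative ring. The functor $G \mapsto (\Lie(H), Q_H, C, \chi)$ is an equivalence from the groupoid of reductive group schemes over $K$ to the groupoid of separable Lie algebras with divided squares equipped with a central datum.
\end{theorem}
\begin{proof}
Given a quadruple $(\g, Q, C, \chi)$, let $H$ be the adjoint group scheme from theorem \ref{adjoint}. Let $Z$ be the group of multiplicative type with the character sheaf $C$, and $\chi^* \colon \widetilde Z \to Z$ be dual to $\chi$. Define the fppf sheaf
$$G = (\widetilde H \times Z) \big/ \{(z^{-1}, \chi^*(z)) \mid z \in \widetilde Z\}.$$
If the quadruple comes from a reductive group scheme $G'$, then the multiplication $\widetilde H \times Z \to G'$ is an epimorphism of sheaves with exactly this kernel. So $G \cong G'$ functorially.

Every quadruple comes from a reductive group scheme \'etale locally. To see this, assume that $(\g, Q)$ is split of type $\Phi$ and that $C$ and $\chi$ are constant. Put
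$$X = \{(\omega, c) \in P \oplus C \mid \chi(c) = \omega + \Z\Phi\}.$$
This group is finitely generated. It is torsion-free, since the projection $X \to P$ has the kernel $\Ker(\chi)$. The roots $(\alpha, 0)$ and the coroots $(\omega, c) \mapsto \langle \omega, \alpha^\vee \rangle$ make it a root datum with $X / \Z\Phi = C$, and the corresponding split group scheme has the required quadruple.

By descent $G$ is a reductive group scheme for every quadruple. It is a central extension of $H$ by $Z$. Since $H$ has trivial center, $Z$ is the center of $G$ and $H$ is its adjoint quotient. The obvious map $\widetilde H \to G$ restricts to $\chi^*$ on $\widetilde Z$. So the quadruple of $G$ is canonically isomorphic to the initial one.
\end{proof}

The adjoint, simply connected, and semisimple group schemes correspond to $C = 0$, $C = \Omega(\g, Q)$, and $C \leq \Omega(\g, Q)$ respectively. For example, the forms of $\Spin(8)^m$ are given by the same Lie algebras as the forms of $\PSO(8)^m$, and half-spin groups are given by subsheaves of order $2$. The forms of $\GL(n)^m$ correspond to the quadruples locally isomorphic to the split algebra of type $\mathsf A_{n - 1}^m$ with $\chi \colon \Z^m \to (\Z / n\Z)^m$.

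Some ingredient like $C$ is unavoidable in general. A finite projective module with finitely many tensors has an affine automorphism group scheme, whereas $\bAut(\mathbb G_{\mathrm m}^2)$ is the infinite constant group $\GL(2, \Z)$.

\section{Isotropic reductive groups}

Here $K$ has connected spectrum. As in \cite[section 8]{Vor}, a reductive group scheme has isotropic rank at least $n$ if each of its non-trivial semisimple normal subgroups contains a split torus of rank $n$.

A \emph{$\Z^n$-grading} of $(\g, Q)$ is a Lie algebra grading $\g = \bigoplus_{a \in \Z^n} \g_a$ such that for every $x \in \g_a$ the coset $Q(x)$ contains a homogeneous operator of degree $2a$. Its support is the set of $a$ with $\g_a \neq 0$.

\begin{theorem}\label{isotropic}
Let $G$ be a reductive group scheme over $K$, let $H_1, \ldots, H_m$ be the indecomposable direct factors of its adjoint quotient, and let $n \geq 1$. Then $G$ has isotropic rank at least $n$ if and only if each $(\Lie(H_i), Q_{H_i})$ has a $\Z^n$-grading whose support generates $\Z^n$.
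\end{theorem}
\begin{proof}
The semisimple normal subgroups of $G$ are in bijection with the products of some of the $H_i$, and map onto them by central isogenies. The existence of a split subtorus of rank $n$ is invariant under central isogenies. So it suffices to show that an adjoint group scheme $H$ contains $\mathbb G_{\mathrm m}^n$ if and only if $(\g, Q) = (\Lie(H), Q_H)$ has a grading as in the statement.

Gradings of the Lie algebra $\g$ correspond to actions of $\mathbb G_{\mathrm m}^n$ on it. If such an action preserves $Q$, then $z\, Q(x)\, z^{-1} = Q(z^a x) = z^{2a} Q(x)$ for $x \in \g_a$ and all points $z$ of the torus. This means that $Q(x)$ has degree $2a$ in $\E(\g)$. The converse follows from the second axiom for $Q$. Hence $\Z^n$-gradings of $(\g, Q)$ correspond to homomorphisms $\mathbb G_{\mathrm m}^n \to \bAut(\g, Q)$. The torus has connected fibers, so by theorem \ref{aut} these are exactly the homomorphisms $\mathbb G_{\mathrm m}^n \to H$. The modules $\g_a$ have constant rank, so the kernel of such a homomorphism is the diagonalizable group dual to the quotient of $\Z^n$ by the span of the support. The homomorphism is a closed embedding precisely when this quotient is zero.
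\end{proof}

\end{document}
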